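\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathcal{F}}

\title{\bf Eventown for Permutations by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\frenchspacing

\begin{abstract}
Call $\F \subseteq S_n$ \emph{even-cycle-intersecting} if $\sigma\pi^{-1}$ has a
cycle of even length whenever $\sigma$ and $\pi$ are distinct members of $\F$.
Using characters of $S_n$ and the Delsarte--Hoffman bound, Lindzey showed that
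such a family has at most $2^{n-1}$ members, which is best possible when $n$ is
a power of 2 and settles a conjecture of K\"orner. We prove this theorem by a
short double count. The upper bound uses only the sign of a permutation and the
fact that squares are non-negative. The same count shows that the bound is
attained only when $n$ is a power of 2.
\end{abstract}

\section{Introduction}

Intersection theorems bound the size of a family in terms of a condition on its
pairs of members. For permutations of $[n] := \{1,\ldots,n\}$, the first result
of Erd\H{o}s--Ko--Rado type is due to Deza and Frankl~\cite{DF}: if
$\sigma\pi^{-1}$ has a fixed point for every two members $\sigma,\pi$ of a
family, then the family has size at most $(n-1)!$. Since then, other conditions
on the \emph{difference} $\sigma\pi^{-1}$ have been treated with the
representation theory of $S_n$ (see~\cite{EFP,Ellis,GM}, for example).

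Parity conditions go back to the \emph{eventown} theorem of
Berlekamp~\cite{Berlekamp}, which says that at most $2^{\lfloor n/2\rfloor}$
subsets of $[n]$ can have even sizes and even pairwise intersections.
Lindzey~\cite{Lindzey} introduced the following analogue for permutations. (A
different analogue, on the parity of the number of fixed points, is studied
in~\cite{BDM}.)

\begin{definition}
A cycle is \emph{even} if its length is even. A family $\F \subseteq S_n$ is
\emph{even-cycle-intersecting} if $\sigma\pi^{-1}$ has an even cycle for all
distinct $\sigma,\pi \in \F$.
\end{definition}

\noindent Our purpose is to give a simpler proof of his main result.

\begin{theorem}[Lindzey~\cite{Lindzey}]\label{thm:main}
Let $n \geq 2$. Every even-cycle-intersecting family $\F \subseteq S_n$ satisfies
$|\F| \leq 2^{n-1}$. If $n$ is a power of $2$, then the bound is attained by each
Sylow $2$-subgroup $P$ of $S_n$ and by each of its double-translates $aPb$, where
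$a,b \in S_n$.
\end{theorem}

Part of the interest of Theorem~\ref{thm:main} comes from \emph{reversing}
families, those in which the difference of any two distinct members has a cycle
of length 2. K\"orner conjectured that their size is at most $C^n$ for an
absolute constant $C$ (see~\cite[Conjecture~4]{Ellis}). After work of F\"uredi,
Kantor, Monti, and Sinaimeri~\cite{FKMS}, Cibulka~\cite{Cibulka} proved the bound
$n^{n/2+O(n/\log n)}$. Theorem~\ref{thm:main} gives the conjecture with $C=2$.

The proof in~\cite{Lindzey}, which is the only earlier one we know, has three
steps. First, the sum of the hook characters of $S_n$ is evaluated by induction
with the Murnaghan--Nakayama rule. Next, its values are used as edge weights on a
Cayley graph, whose spectrum is found from the isotypic decomposition of the
group algebra. Finally, the Delsarte--Hoffman bound is applied. The formula in
the first step is due to Regev~\cite{Regev}, and it has other proofs by
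Taylor~\cite{Taylor} and Wildon~\cite{Wildon}. Wildon's exterior algebra argument
shortens that step, but leaves the other two in place.

We replace all three steps by a count that uses no characters and no linear
algebra. We count, with signs, the triples $(\sigma,\pi,B)$ in which
$\sigma,\pi \in \F$ and $B$ is a set of even size preserved by $\sigma\pi^{-1}$.
The triples with $\sigma \neq \pi$ cancel in pairs, so the total is
$2^{n-1}|\F|$. Grouped another way, the total is a sum of squares, and the empty
set alone contributes $|\F|^2$.

The complete proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof}. The
weight that it puts on a pair $(\sigma,\pi)$ is Lindzey's, written in a form that
makes its positivity visible; Section~\ref{sec:hooks} explains this debt. We
close with a remark on the extremal families and an open question.

\section{Preliminaries}\label{sec:prelim}

Permutations are composed from right to left. We say that $\rho \in S_n$
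\emph{preserves} $B \subseteq [n]$ if $\rho(B)=B$, that is, if $B$ is a union of
cycles of $\rho$. In that case $\sgn_B(\rho)$ denotes the sign of the permutation
that $\rho$ induces on $B$, with $\sgn_\emptyset(\rho)=1$. We need two textbook
properties of the sign. If $\rho$ and $\rho'$ preserve $B$, then
\begin{align}
\sgn_B(\rho) &= (-1)^{\text{number of even cycles of $\rho$ in $B$}},
  \label{eq:cycles}\\
\sgn_B(\rho'\rho^{-1}) &= \sgn_B(\rho')\,\sgn_B(\rho). \label{eq:mult}
\end{align}

\section{A Bijection}\label{sec:bijection}

Let $\mathcal{E}$ be the collection of the $2^{n-1}$ subsets of $[n]$ of even
size. For $\rho \in S_n$, put
\[
w(\rho) := \sum_{B \in \mathcal{E}\,:\ \rho(B)=B} \sgn_B(\rho).
\]

\begin{lemma}\label{lem:cancel}
We have $w(\mathrm{id}) = 2^{n-1}$, and $w(\rho)=0$ if $\rho$ has an even cycle.
\end{lemma}

\begin{proof}
The identity preserves every $B \in \mathcal{E}$, with sign $1$. Now let $C$ be
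the set of points of an even cycle of $\rho$. A set preserved by $\rho$ either
contains $C$ or is disjoint from it. Since $|C|$ is even, adding or removing $C$
pairs off the members of $\mathcal{E}$ preserved by $\rho$.
By~\eqref{eq:cycles}, the two sets in each pair have opposite signs.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A,B \in \mathcal{E}$, let $\F_{A,B} := \{\sigma \in \F : \sigma(A)=B\}$. The
difference $\sigma\pi^{-1}$ of $\sigma,\pi \in \F$ preserves $B$ exactly when
$\sigma^{-1}(B)=\pi^{-1}(B)$, that is, when $\sigma,\pi \in \F_{A,B}$ for some
$A$, which is then unique. Applying Lemma~\ref{lem:cancel} and then exchanging
the order of summation, we get
\begin{equation}\label{eq:count}
2^{n-1}|\F| \;=\; \sum_{\sigma,\pi \in \F} w(\sigma\pi^{-1})
\;=\; \sum_{A,B \in \mathcal{E}} \ \sum_{\sigma,\pi \in \F_{A,B}}
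\sgn_B(\sigma\pi^{-1}).
\end{equation}
Each inner sum on the right is a square. Indeed, if $\F_{A,B}$ is not empty, fix
a member $\tau$ of it. Writing
$\sigma\pi^{-1} = (\sigma\tau^{-1})(\pi\tau^{-1})^{-1}$ and
using~\eqref{eq:mult} gives
\[
\sum_{\sigma,\pi \in \F_{A,B}} \sgn_B(\sigma\pi^{-1})
= \Bigg(\sum_{\sigma \in \F_{A,B}} \sgn_B(\sigma\tau^{-1})\Bigg)^{2} \geq 0.
\]
For $A=B=\emptyset$ we have $\F_{A,B}=\F$ and every sign is $1$, so this inner
sum is $|\F|^2$. Hence $2^{n-1}|\F| \geq |\F|^2$, which is the upper bound.

For sharpness, let $n$ be a power of 2. The exponent of 2 in $n!$ is
$n/2+n/4+\cdots+1=n-1$, so a Sylow 2-subgroup $P$ has $2^{n-1}$ elements. The
difference of two distinct members of $aPb$ is conjugate to a non-identity
element of $P$. It therefore has even order, and so has an even cycle.
\end{proof}

\noindent The theorem is now proved. Counting sets of odd size instead gives a
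converse to its second assertion.

\begin{corollary}\label{cor:equality}
An even-cycle-intersecting family of size $2^{n-1}$ exists in $S_n$ only if $n$
is a power of $2$.
\end{corollary}

\begin{proof}
There are also $2^{n-1}$ subsets of odd size, and adding or removing an even
cycle keeps the size odd. So~\eqref{eq:count} holds with these subsets in place
of $\mathcal{E}$, and its inner sums are again squares. Put $m := |\F|$ and
$m_{ij} := |\{\sigma \in \F : \sigma(i)=j\}|$, so that $\sum_{i,j} m_{ij}=nm$.
Keeping only the terms with $A=\{i\}$ and $B=\{j\}$, we obtain
\[
2^{n-1}m \;\geq\; \sum_{i,j \in [n]} m_{ij}^2
\;=\; m^2+\sum_{i,j \in [n]} \Big(m_{ij}-\frac{m}{n}\Big)^2 .
\]
If $m=2^{n-1}$, then $m/n$ equals the integer $m_{11}$, so $n$ divides $2^{n-1}$.
\end{proof}

\section{The Sum of Hooks Character}\label{sec:hooks}

This section records how the count relates to earlier work; no proof depends on
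it. The function $w$ is the character of $S_n$ on the even part of the exterior
algebra of $\mathbb{R}^n$. If $V$ is the standard representation, of dimension
$n-1$, then $\bigwedge^k \mathbb{R}^n \cong \bigwedge^k V \oplus \bigwedge^{k-1} V$,
and $\bigwedge^k V$ has character $\chi^{(n-k,1^k)}$. Thus
\[
w = \sum_{k=0}^{n-1} \chi^{(n-k,1^k)}.
\]
This is the weight chosen by Lindzey~\cite{Lindzey}, and for $n$ a power of 2 it
is one of the Steinberg-like characters considered by Malle and
Zalesski~\cite{MZ}. Lemma~\ref{lem:cancel} is a part of Regev's
formula~\cite{Regev}, and the idea of reaching that formula through exterior
powers is Wildon's~\cite{Wildon}. Summing a positive definite function over the
pairs of a family is the principle behind Delsarte's method~\cite{Delsarte}.

What we add is the identity~\eqref{eq:count} and its reading as a sum of squares,
with one square for each pair of sets. The positivity that the spectral proof
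draws from character theory then comes from~\eqref{eq:mult} alone, and the
largest eigenvalue is replaced by the term of the empty set. In particular, one
never needs to know that $w$ is a character, how it decomposes, or what values it
takes on non-identity permutations of odd order.

\section{Conjectures and Future Work}

Lindzey~\cite[Section~6]{Lindzey} conjectured that, for every $n \geq 2$, the
largest even-cycle-intersecting families are precisely the double-translates of
the Sylow 2-subgroups. The uniqueness in this statement cannot hold, because the
even and the odd permutations of a family can be translated independently.

\begin{proposition}\label{prop:nonunique}
Let $n \geq 5$ and let $P$ be a Sylow $2$-subgroup of $S_n$. There is an
even-cycle-intersecting family of size $|P|$ that is not a double-translate of a
Sylow $2$-subgroup.
\end{proposition}

\begin{proof}
Since $P$ contains a transposition, $Q := P \cap A_n$ has index 2 in $P$. It is a
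non-trivial proper subgroup of the simple group $A_n$, so it is not normal in
$S_n$. The odd permutations generate $S_n$, so one of them, say $\tau$, does not
normalize $Q$. Let $\F := Q \cup Q\tau$, a family of size $|P|$. The difference
of two distinct members is either a non-identity element of $Q$ or an odd
permutation, and in both cases it has an even cycle.

A double-translate $aHb=(aHa^{-1})ab$ of a subgroup $H$ is a coset of a subgroup.
As $\F$ contains the identity, it can have this form only if it is a group. But
then $Q$ would have index 2 in $\F$, and $\tau$ would normalize $Q$.
\end{proof}

\noindent For $n=8,16,32,\ldots$ these families are extremal by
Theorem~\ref{thm:main}. The numerical part of the conjecture is not affected by
this construction, and we do not settle it.

\begin{question}[Lindzey]
If $n$ is not a power of 2, is every even-cycle-intersecting family in $S_n$ at
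most as large as a Sylow 2-subgroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDM}
A.~Banerjee, A.~Dewan, and R.~Mishra.
Even-intersecting families of permutations.
arXiv:2609.21645, 2026.

\bibitem{Berlekamp}
E.~R. Berlekamp.
On subsets with intersections of even cardinality.
\emph{Canad. Math. Bull.}, 12:471--474, 1969.

\bibitem{Cibulka}
J.~Cibulka.
Maximum size of reverse-free sets of permutations.
\emph{SIAM J. Discrete Math.}, 27:232--239, 2013.

\bibitem{Delsarte}
P.~Delsarte.
An algebraic approach to the association schemes of coding theory.
\emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{DF}
M.~Deza and P.~Frankl.
On the maximum number of permutations with given maximal or minimal distance.
\emph{J. Combin. Theory Ser. A}, 22:352--360, 1977.

\bibitem{Ellis}
D.~Ellis.
Setwise intersecting families of permutations.
\emph{J. Combin. Theory Ser. A}, 119:825--849, 2012.

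\bibitem{EFP}
D.~Ellis, E.~Friedgut, and H.~Pilpel.
Intersecting families of permutations.
\emph{J. Amer. Math. Soc.}, 24:649--682, 2011.

\bibitem{FKMS}
Z.~F\"uredi, I.~Kantor, A.~Monti, and B.~Sinaimeri.
On reverse-free codes and permutations.
\emph{SIAM J. Discrete Math.}, 24:964--978, 2010.

\bibitem{GM}
C.~Godsil and K.~Meagher.
\emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}.
Cambridge University Press, 2016.

\bibitem{Lindzey}
N.~Lindzey.
An eventown result for permutations.
arXiv:2601.12613, 2026. Extended abstract in the proceedings of FPSAC 2026.

\bibitem{MZ}
G.~Malle and A.~Zalesski.
Steinberg-like characters for finite simple groups.
\emph{J. Group Theory}, 23:25--78, 2020.

\bibitem{Regev}
A.~Regev.
Lie superalgebras and some characters of $S_n$.
\emph{Israel J. Math.}, 195:31--35, 2013. arXiv:1108.3170.

\bibitem{Taylor}
J.~Taylor.
A note on skew characters of symmetric groups.
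\emph{Israel J. Math.}, 221:435--443, 2017. arXiv:1603.03914.

\bibitem{Wildon}
M.~Wildon.
Blog post proving the sum of hooks formula by exterior algebra, as reported
in~\cite[Section~3]{Lindzey}.

\end{thebibliography}

\end{document}
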